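# Cooling Laws for Off-diagonal Confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Off-diagonal confinement (ODC) traps lattice bosons with a hopping that vanishes at the edge of the lattice. Rousseau *et al.* found numerically, in one dimension, that it can give a lower temperature than conventional diagonal confinement (DC) at the same entropy. We prove that the gain can be made unbounded, in every dimension $d$ and for every on-site repulsion, by matching the lattice size to the atom number. If the hopping vanishes as the power $\alpha$ of the distance to the edge, an isentropic switch from a harmonic trap gives $T_{odc}\le CT_{dc}^{\alpha}$ for $d\ge2$ and $T_{odc}\le CT_{dc}^{\alpha/2}$ for $d=1$. For hard-core bosons and $\alpha>1$ we obtain the exact low-entropy cooling law in every dimension.

## I. Introduction

Atoms in an optical lattice are nearly isolated, so their temperature is set by their entropy and by the trap. The usual trap is a parabolic potential. In ODC the potential is absent, and the hopping decreases to zero at the boundary [1].

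Rousseau, Hettiarachchilage, Jarrell, Moreno and Sheehy compared the two methods for the Bose-Hubbard chain [2]. Using diagonalization and quantum Monte Carlo simulations for one pair of traps, they found a crossing temperature below which ODC is colder. They also found that the method fails at commensurate filling and strong repulsion. For two-dimensional fermions, Cone *et al.* later found that DC gives the stronger magnetic correlations at the entropies they could simulate [3].

Storing entropy in the outer part of a cloud is an established idea [4]. Closest to our work is the conformal cooling of Zaletel *et al.* [5], in which a region with scaled-down couplings serves as a bath. That work expresses the final temperature through the equation of state, which it evaluates numerically. The mechanism below is the same. To our knowledge, however, no cooling law or comparison with DC has been proved for interacting bosons beyond the free-fermion chain. The difficulty is that one needs *upper* bounds on the entropy of a gapless interacting gas.

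In this paper we prove such bounds and derive the cooling laws from them. Section II defines the traps and states the results. Section III treats hard-core bosons, Section IV bounds the entropy of diagonal traps, and Section V treats soft-core bosons. Section VI concludes.

## II. Model and method

On $V$ sites of the $d$-dimensional cubic lattice, let

$$
H=-\sum_{\langle i,j\rangle}t_{ij}\,(a_i^\dagger a_j+\mathrm{h.c.})+\frac U2\sum_i n_i(n_i-1)+\sum_i v_in_i ,\qquad 0<U\le\infty .
$$

We set $k_B$ and the central hopping to one. As in Ref. [2], we use the grand-canonical ensemble, with $N$ the mean atom number. Write

$$
K=H-\mu\hat N,\qquad Z=\mathrm{Tr}\,e^{-\beta K},\qquad \rho=e^{-\beta K}/Z,\qquad P(T,\mu)=T\ln Z .
$$

At $T=0$, $P$ is minus the lowest eigenvalue of $K$. The entropy is $S=\partial_TP$, and $S_2=-\ln\mathrm{Tr}\rho^2$ is the second Rényi entropy. Convexity of $P$ in $T$ gives

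$$
S(T)\le\frac{P(2T)-P(T)}{T}=S_2(2T). \tag{1}
$$

We denote by $p(T,\mu,t)$ the large-volume limit of $P/V$ for uniform hopping $t$ and no potential.

**The DC trap** has $t_{ij}=1$ and $v_i=v(i/\ell)$, with $v(x)=w|x|^k$ and $w,k>0$. The sites fill the box $[-R\ell,R\ell]^d$, for any fixed $R\ge1$. The central chemical potential $\mu$ lies in a compact interval $M\subset(-2d,\infty)$, that is, above the bottom of the band.

**The ODC trap** has $L^d$ sites, $v_i=0$ and $t_{ij}=\tau(x_{ij})$, where $x_{ij}\in[0,1]^d$ is the rescaled midpoint of the bond. The profile $\tau$ is continuous, takes values in $[0,1]$, and equals 1 at the center. We assume that, for some $\alpha,\phi>0$ and $q\ge0$,

$$
\Phi(y):=\mathrm{vol}\{x:\tau(x)\le y\}\sim\phi\,y^{1/\alpha}\ln^q(1/y)\qquad(y\to0). \tag{2}
$$

Our main example is

$$
\tau(x)=\prod_{a=1}^d[4x_a(1-x_a)]^\alpha,\qquad q=d-1,\qquad \phi=\frac1{2^d(d-1)!\,\alpha^{d-1}} . \tag{3}
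$$

These values follow by convolution, since $-\ln[4x(1-x)]$ has a probability density asymptotic to $e^{-z}/2$. The traps of Ref. [2] have $d=1$, $k=2$ and $\alpha=1$.

We call a filling $\nu=\lim N/L^d$ *resonant* if it is a subgradient of $\mu\mapsto\int p(0,\mu,\tau(x))\,dx$ at $\mu=mU$, for some integer $m\ge0$. This is the ground-state filling at which the occupations $m$ and $m+1$ are degenerate at the edge. For $U=\infty$ we take $m=0$, $\mu=0$ and $\nu=1/2$. For given $N$, resonance is reached by choosing $L$.

Let $\sigma=S/N$. The large-system limit is always taken first, and statements about $\sigma$ hold for both its upper and lower limits. The positive constants $c,C$ depend on neither $T$ nor the system size.

**Theorem.** *For every $d\ge1$, the following hold as $T\to0$.*

*(a) Let $U=\infty$, $N=L^d/2$ and $\alpha>1$. Then*

$$
\sigma_{odc}(T)=[2A+o(1)]\,\Phi(T),\qquad A=\int_0^\infty y^{-1/\alpha}\,ds(y)\in(0,\infty), \tag{4}
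$$

*where $s(y)$ is the entropy per site of the uniform half-filled hard-core gas at temperature $y$ and unit hopping.*

*(b) For every $U$ and every resonant filling, $\sigma_{odc}(T)\ge c\,\Phi(T)$. For the profile (3) with $d=\alpha=1$, moreover, $\sigma_{odc}(T)\ge c\,T\ln(1/T)$.*

*(c) For every $U$ and all $\mu\in M$, $\sigma_{dc}(T)\le CT^\gamma$ with $\gamma=\min(1,d/k)$. Also, for each $\epsilon>0$, $\sigma_{dc}(T)\le CT/\epsilon$ outside a $T$-dependent set of $\mu$ of measure at most $\epsilon$.*

Following Ref. [2], we switch from DC to ODC at fixed $N$, $U$ and $S$. The final temperature $T_{odc}$ is the one at which the ODC entropy reaches its initial DC value. Combining (b) and (c) and inverting Eq. (2) gives, at resonant filling,

$$
\boxed{\;T_{odc}\le C\left[\frac{T_{dc}^{\,\gamma}}{\ln^q(1/T_{dc})}\right]^{\alpha}.\;} \tag{5}
$$

Thus $T_{odc}/T_{dc}\to0$ whenever $\alpha\gamma>1$, and also when $\alpha\gamma=1$ and $q>0$. Every power-law potential is beaten by a suitable ODC profile. For $d\ge2$, the parabolic profile $\alpha=1$ in Eq. (3) already beats a harmonic trap by an unbounded factor.

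For the trap shapes of Ref. [2] we use the second statements of (b) and (c), with $\epsilon=[\ln(1/T_{dc})]^{-1/2}$. For every $U$ they give

$$
T_{odc}/T_{dc}\le C\,[\ln(1/T_{dc})]^{-1/2},
$$

outside a set of initial chemical potentials whose measure tends to zero.

We shall use two standard estimates. First, $\pm(a_i^\dagger a_j+\mathrm{h.c.})\le n_i+n_j$ implies

$$
0\le P\le T\sum_i\sum_{j\ge0}\ln\!\big(1+e^{\beta(\mu+2d-v_i-jU)}\big). \tag{6}
$$

Indeed, expanding the corresponding product over $j$ produces every term of the single-site partition function, along with other positive terms. For $U=\infty$ only $j=0$ is kept.

Second, the local density approximation is exact in our limit. For $T\ge0$, locally uniformly in $\mu$,

$$
\frac{P_{dc}}{\ell^d}\to\int_{[-R,R]^d} p(T,\mu-v(x),1)\,dx,\qquad \frac{P_{odc}}{L^d}\to\int_{[0,1]^d} p(T,\mu,\tau(x))\,dx . \tag{7}
$$

To see this, note that Eq. (6) and convexity in $U$ give $\sum_i\langle n_i^2\rangle\le CV$. Changing the couplings at each site $i$ by at most $\epsilon_i$ therefore changes $P$ by at most $C(V\sum_i\epsilon_i^2)^{1/2}$, by the Peierls-Bogoliubov and Cauchy-Schwarz inequalities. Cutting the lattice into cubes of side $b$ and freezing the parameters in each then costs $CV[b^{-1/2}+o(1)]$. Letting $b\to\infty$ last proves Eq. (7). It also shows that $p$ exists and does not depend on boundary conditions.

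## III. The hard-core case: Exact cooling law

Near the edge, where $\tau\lesssim T$, the entropy per site is of order one. To obtain an exact law we must show that the interior holds much less. We bound the entropy by the number fluctuations, and then bound those fluctuations. Both steps use loops of the kind familiar from quantum spin systems [6].

### A. Loops

Expanding in the hopping writes $Z$ as a positive integral over periodic worldline configurations $n_i(u)\in\{0,1\}$, with $0\le u\le\beta$. Take two independent configurations $n,n'$. Their *skeleton* is the function $n+n'$ together with the times and bonds of all jumps, without recording which copy jumps. The weight depends only on the skeleton.

Mark the time segments on which $n+n'=1$. A jump changes $n+n'$ by one at both ends of its bond, so exactly one marked segment terminates at each end. Joining these two segments at every jump produces closed loops.

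Orient a segment upward if $n=1$ and downward if $n'=1$. A jump of the first copy is then traversed along the motion of the particle, and a jump of the second copy against it. The orientation is thus continuous along each loop. Conversely, every choice of loop orientations determines one pair $(n,n')$. Given the skeleton, the loops are therefore oriented by independent fair coins.

**Lemma 1.** *For hard-core bosons on any finite graph with $t_{ij}\ge0$, and for $0<y\le1$,*

$$
S_2\le V\ln(1+2y)+2\,\mathrm{Var}(\hat N)\ln(1/y).
$$

Bounds of $S_2$ by the variance are known for free fermions [7]. No such mapping is used here.

*Proof.* The difference between the particle numbers of the two copies is the sum of the signed temporal winding numbers $W$ of the loops. Hence $2\,\mathrm{Var}(\hat N)=\langle\sum W^2\rangle$.

Form a set $X$ by choosing, by any fixed rule, one time-zero site from each loop with odd $W$. Then $\langle|X|\rangle\le2\,\mathrm{Var}(\hat N)$.

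Let $\rho_Y$ be the reduced state on a set $Y$ of sites. Its purity is the expectation of the operator that swaps the two copies on $Y$ [8]. In the worldline expansion, this operator reverses the orientation whenever a loop passes through $Y$ at time zero. A loop still has two consistent orientations if this happens an even number of times, and it has none otherwise. Thus

$$
\mathrm{Tr}\rho_Y^2=\mathrm{Prob}(\text{every loop passes through }Y\text{ an even number of times at }u=0).
$$

The number of time-zero crossings of a loop has the parity of $W$, so every loop passes through the complement of $X$ an even number of times. For each fixed set $X_0$ it follows that

$$
\mathrm{Prob}(X=X_0)\le\mathrm{Tr}\rho_{X_0^c}^2\le2^{|X_0|}\,\mathrm{Tr}\rho^2 .
$$

The last step is the Cauchy-Schwarz inequality for a partial trace. Multiplying by $y^{|X_0|}$, summing over $X_0$ and using Jensen's inequality gives

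$$
y^{2\mathrm{Var}(\hat N)}\le\langle y^{|X|}\rangle\le(1+2y)^V\,\mathrm{Tr}\rho^2 .\qquad\square
$$

### B. Compressibility at half filling

**Lemma 2.** *On a $d$-dimensional torus of even side $L\ge4$, with unit hopping, $U=\infty$ and $\mu=0$,*

$$
\mathrm{Var}(\hat N)\le VT/2 .
$$

The proof combines reflection positivity [9] with a folding of the lattice, a device that goes back to Ref. [10].

*Proof.* For the plane with first coordinate $x$, define

$$
m_x=\int_0^\beta du\sum_{i:\,i_1=x}\big(n_i(u)-\tfrac12\big),\qquad g(x)=\frac{\langle m_0m_x\rangle}{\beta L^{d-1}} .
$$

Then $\sum_xg(x)=\beta\,\mathrm{Var}(\hat N)/V$. The reflection $x\mapsto1-x$ exchanges the half $1\le x\le L/2$ with its complement. We call jumps between the two halves *mirror jumps*.

Condition first on the mirror jumps, including their directions. The two halves become independent. Reflection followed by particle-hole exchange maps the allowed configurations of one half onto those of the other, and it preserves weights. For real $f$ supported on $1\le x\le L/2$, the sums $\sum f(x)m_x$ and $\sum f(x)m_{1-x}$ therefore have opposite conditional means. This gives

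$$
\sum_{x,x'}f(x)f(x')\,g(x+x'-1)\le0 .
$$

Taking $f$ to be the indicator of $\{1\}$ gives $g(1)\le0$. The indicator of $\{j,j+1\}$ gives

$$
g(2j-1)+2g(2j)+g(2j+1)\le0 .
$$

Summing over $1\le j<L/2$ and using $g(L-1)=g(1)$, we find $\sum_{x\ne0}g(x)\le g(1)$. Consequently

$$
\sum_xg(x)\le g(0)-g(1). \tag{8}
$$

Next, fold the torus and regard its halves as the two copies $n,n'$. Build the skeleton and loops from the jumps inside the halves. A mirror jump leaves $n+n'$ unchanged. It occurs on a marked segment in one of the planes $x=1$ or $x=L/2$, and it reverses the orientation there.

Given the skeleton, the loops are independent. Each has a fair initial orientation. Along its portion in these two planes, of total length $\lambda$, it carries a unit-rate Poisson process of reversals conditioned to have an even number of points. The orientations at two points separated by a length $u$ of this portion thus have correlation $\cosh(\lambda-2u)/\cosh\lambda$.

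Now $m_1-m_0$ is the integral of $n-n'$ over the plane $x=1$. It is a sum of independent centered contributions, one from each loop. A loop with length $\lambda_1$ in that plane contributes a variance of at most

$$
\lambda_1\int_0^\lambda\frac{\cosh(\lambda-2u)}{\cosh\lambda}\,du=\lambda_1\tanh\lambda\le\lambda_1 .
$$

The lengths $\lambda_1$ add up to at most $\beta L^{d-1}$. Hence $2[g(0)-g(1)]\le1$, and Eq. (8) completes the proof. $\square$

Lemma 1 with $y=T/2$ now gives $S_2/V\le T\ln(2e/T)$. Let $s(T)$ be the right derivative of $p(T,0,1)$. Equation (1) yields a third law with an explicit rate, in every dimension:

$$
s(T)\le2T\ln(e/T),\qquad 0<T\le1 . \tag{9}
$$

### C. The cooling law

By particle-hole symmetry, $N=L^d/2$ corresponds to $\mu=0$. Also $p(T,0,t)=t\,p(T/t,0,1)$. The right derivative in $T$ of the limit (7) is therefore

$$
\int s\big(T/\tau(x)\big)\,dx=\int_0^\infty\Phi(T/y)\,ds(y), \tag{10}
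$$

where we used $s(0^+)=0$. By Eq. (2), $\Phi(T/y)/\Phi(T)\to y^{-1/\alpha}$. For small $T$ this ratio is at most 1 when $y\ge1$, and at most $Cy^{-1/\alpha}(1+|\ln y|)^q$ when $y<1$.

For $\alpha>1$, Eq. (9) makes this majorant integrable against $ds$. Dominated convergence shows that Eq. (10) equals $[A+o(1)]\Phi(T)$. Moreover $A>0$, because $s$ increases from $0$ to $\ln2$. The left derivative has the same asymptotics. By convexity, all limit points of $S/L^d$ lie between the two derivatives. This proves part (a).

For $q=0$, inverting Eq. (4) gives

$$
T_{odc}\sim\left(\frac{\sigma}{2A\phi}\right)^{\alpha}\qquad(\sigma\to0). \tag{11}
$$

By Eq. (9), the local entropy $s(T/\tau)$ in the core $\tau\ge1/2$ is then $O(\sigma^\alpha\ln(1/\sigma))$, far below the average.

In one dimension the Jordan-Wigner transformation gives

$$
s(y)=\frac1\pi\int_0^\pi s_F\!\left(\frac{2|\cos k|}{y}\right)dk,\qquad s_F(z)=\ln(1+e^{-z})+\frac z{e^z+1}.
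$$

With $\kappa=1/\alpha$, the integral $A=\kappa\int s(y)y^{-1-\kappa}dy$ factorizes:

$$
A=(1-2^{-\kappa})\,\zeta(1+\kappa)\,\frac{\Gamma(2+\kappa)\,\Gamma(1-\kappa)}{\Gamma(1-\kappa/2)^2}.
$$

The parabolic profile of Ref. [2] is the marginal case. Inserting $s(y)\sim\pi y/6$ in Eq. (10) gives $\sigma_{odc}\sim(\pi/6)\,T\ln(1/T)$.

## IV. Two copies and the entropy of a diagonal trap

A potential sweeps through a range of local chemical potentials. An entropy bound averaged over $\mu$ is therefore enough for part (c). We obtain it by duplicating the system and rotating the copies into each other, following Ginibre's method and its quantum versions [11].

**Lemma 3.** *For $t_{ij}\ge0$, $0<U\le\infty$ and $0<T<1$,*

$$
\int_{-\infty}^\infty e^{-\mu}S_2(T,\mu)\,d\mu\le\frac{\pi^2T}4\int_{-\infty}^\infty e^{-\mu}P(T,\mu)\,d\mu .
$$

*Proof.* Take two copies, with annihilation operators $a_i,b_i$ and total operator $K^{(2)}$. With $\omega=e^{i\pi/4}$, define new modes

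$$
c_i=(\omega a_i+\bar\omega b_i)/\sqrt2,\qquad d_i=(\bar\omega a_i+\omega b_i)/\sqrt2 .
$$

The hopping and the total occupation of each site keep their form. The remaining part of the interaction at a site is

$$
\frac U4(n_a-n_b)^2=\frac U4\big[2n_cn_d+n_c+n_d-c^{\dagger2}d^2-d^{\dagger2}c^2\big].
$$

All off-diagonal elements of $K^{(2)}$ in the $(c,d)$ Fock basis are thus nonpositive, so $e^{-\beta K^{(2)}}$ has nonnegative entries.

The swap $a\leftrightarrow b$ sends $|n_c,n_d\rangle$ to $|n_d,n_c\rangle$. The operator $i^{\hat N_a-\hat N_b}$ maps $c^\dagger\to d^\dagger$ and $d^\dagger\to-c^\dagger$, so it acts in the same way up to a sign. Comparing their traces against $e^{-\beta K^{(2)}}$ term by term gives

$$
\mathrm{Tr}\rho^2\ge\big|\langle i^{\hat N}\rangle\big|^2 .
$$

This extends to $U=\infty$ by taking the limit. Regarding $Z$ as a function of the fugacity $r=e^{\beta\mu}$, we obtain

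$$
S_2\le2\ln Z(r)-2\ln|Z(ir)| . \tag{12}
$$

The coefficient of $r^n$ in $Z$ is at most $\exp(-\beta Un^2/2V+C'n)$, with $C'$ independent of $n$. Hence $Z$ is entire of order zero, or a polynomial if $U=\infty$, and $Z(0)=1$. Hadamard's theorem [12] gives

$$
Z(r)=\prod_j(1+\xi_jr),\qquad \xi_j=|\xi_j|e^{i\varphi_j},\quad|\varphi_j|\le\pi,\quad\sum_j|\xi_j|^T<\infty .
$$

We use the classical integral

$$
\int_0^\infty\ln|1+re^{i\varphi}|\,\frac{dr}{r^{1+T}}=\frac{\pi\cos(T\varphi)}{T\sin\pi T},\qquad|\varphi|\le\pi . \tag{13}
$$

For $\pi<|\varphi|\le3\pi/2$ the left side is at least the right side, because

$$
\cos T(2\pi-|\varphi|)-\cos T\varphi=2\sin(\pi T)\sin T(|\varphi|-\pi)\ge0 .
$$

Put $\mathcal I(\varphi)=\int_0^\infty\ln|Z(re^{i\varphi})|\,r^{-1-T}dr$, which is even in $\varphi$. Apply Eq. (13) at the angles $\varphi_j\pm\pi/2$, average over the two signs, and sum over $j$. The sum converges absolutely and yields

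$$
\mathcal I(\pi/2)\ge\cos(\pi T/2)\,\mathcal I(0).
$$

By Eq. (12), $\int S_2\,r^{-1-T}dr\le2[1-\cos(\pi T/2)]\,\mathcal I(0)\le(\pi^2T^2/4)\,\mathcal I(0)$. Substituting $r=e^{\mu/T}$ proves the lemma. $\square$

Define $\Delta(T,\mu)=[p(2T,\mu,1)-p(T,\mu,1)]/T\ge0$. Equations (6) and (13) give

$$
\int e^{-\mu}\,\frac{P}{V}\,d\mu\le\frac{\pi T}{\sin\pi T}\,\frac{e^{2d}}{1-e^{-U}} .
$$

Lemma 3 at temperature $2T$, together with Fatou's lemma, then implies

$$
\int e^{-\mu}\Delta(T,\mu)\,d\mu\le CT,\qquad T\le1/4 . \tag{14}
$$

By Eqs. (1) and (7), the upper limit of $S_{dc}/\ell^d$ is at most

$$
D(T,\mu)=\int_{\mathbb R^d}\Delta(T,\mu-w|x|^k)\,dx=C\int_0^\infty E^{d/k-1}\Delta(T,\mu-E)\,dE .
$$

If $d\ge k$, we use $E^{d/k-1}\le Ce^E$ and Eq. (14) to get $D\le CT$ for $\mu\in M$.

If $d<k$, we split the integral at $E=T$. Convexity in $T$ gives $\Delta\le p(2,\max M,1)$, so the part $E<T$ is at most $CT^{d/k}$. By Eq. (14), the rest is at most $T^{d/k-1}\cdot CT$.

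In both cases $D\le CT^\gamma$. Equation (14) also gives

$$
\int_MD\,d\mu\le CT\int_{\mathbb R^d} e^{-w|x|^k}dx .
$$

By Markov's inequality, $D\le CT/\epsilon$ outside a set of measure $\epsilon$.

It remains to check that $N\ge c\ell^d$. Convexity in $\mu$ gives

$$
(\mu+2d)N\ge P(0,\mu)-P(T,-2d).
$$

A dilute product state of superpositions of $|0\rangle$ and $|1\rangle$ shows that $p(0,\mu,1)>0$ for $\mu>-2d$. The first term is therefore at least $c\ell^d$ on $M$. By Eq. (6), the second is $O(T)\ell^d$. This proves part (c).

## V. The soft-core case

At resonance, the edge of the ODC trap is nearly a hard-core gas built on the occupations $m$ and $m+1$. For local hopping $t$, set $J=(m+1)t$ and

$$
\tilde p(T,\delta)=p(T,mU+\delta,t)-\tfrac U2m(m+1)-m\delta .
$$

Let $p_{hc}(T,\delta)$ be the pressure of hard-core bosons with hopping $J$ and chemical potential $\delta$. For $U=\infty$ the two functions coincide, and all terms in $1/U$ below are absent.

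**Lemma 4.** *For all $T$ and $\delta$, $\tilde p(T,\delta)\ge p_{hc}(T,\delta)$. If $t/U$ is small and $|\delta|\le U/4$, then $\tilde p(0,\delta)\le p_{hc}(0,\delta)+Ct^2/U$.*

*Proof.* Put $B_{ij}=a_i^\dagger a_j+\mathrm{h.c.}$ and $X_i=(n_i-m)(n_i-m-1)\ge0$. Up to the constant subtracted above,

$$
K=-t\sum_{\langle i,j\rangle} B_{ij}+\sum_i\big[\tfrac U2X_i-\delta(n_i-m)\big].
$$

Let $\Pi_i$ project onto $n_i\in\{m,m+1\}$. Compressing $K$ to the range of $\prod_i\Pi_i$ gives the hard-core model. The first claim then follows from the variational principle.

For the second claim, write $\Pi=\Pi_i\Pi_j$. We have $\|B_{ij}\Pi\|\le C$, $1-\Pi\le X_i+X_j$ and

$$
(1-\Pi)B_{ij}(1-\Pi)\le(1-\Pi)(n_i+n_j)\le C(X_i+X_j).
$$

Applying the Cauchy-Schwarz inequality to the cross terms gives, for $0<\eta\le1$,

$$
B_{ij}\le\Pi B_{ij}\Pi+\eta+(C/\eta)(X_i+X_j).
$$

Choose $\eta$ of order $t/U$ so that the last terms contribute at most $\frac U4\sum_iX_i$ to $t\sum B_{ij}$. Since $|n_i-m|(1-\Pi_i)\le X_i$, we obtain

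$$
K\ge-t\sum_{\langle i,j\rangle}\Pi B_{ij}\Pi-\delta\sum_i(n_i-m)\Pi_i-CVt^2/U .
$$

The operator on the right commutes with every $\Pi_i$. In each sector it is, apart from the constant, the hard-core model with some sites deleted. Deleting sites cannot lower the ground-state energy, since leaving them empty gives a trial state for the full lattice. $\square$

We now work at fixed filling. By the definition of resonance,

$$
\nu=\int[m+\theta(x)]\,dx,
$$

where $\theta(x)$ is a subgradient of $\tilde p(0,\cdot)$ at $\delta=0$ and $t=\tau(x)$. One may take a fixed convex combination of the two one-sided derivatives. Thus

$$
\tilde p(0,\delta)\ge\tilde p(0,0)+\theta\delta . \tag{15}
$$

The hard-core gas is empty for $\delta\le-2dJ$ and full for $\delta\ge2dJ$. The product state of $(|0\rangle+|1\rangle)/\sqrt2$ gives $p_{hc}(0,0)\ge dJ/2$. Using Lemma 4 in Eq. (15) at $\delta=\pm2dJ$, we find

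$$
1/5\le\theta\le4/5
$$

for all sufficiently small $t>0$.

The hard-core ground-state energy per site at density $\theta$ is $e(\theta)=\max_\delta[\theta\delta-p_{hc}(0,\delta)]$. The maximum is attained with $|\delta|\le2dJ$, so Lemma 4 and Eq. (15) give

$$
e(\theta)\le-\tilde p(0,0)+Ct^2/U .
$$

Suppose that some hard-core state of density $\theta$ has free energy per site at most $e(\theta)-G$. The variational principle and Lemma 4 then give, for every $\delta$,

$$
\tilde p(T,\delta)\ge\tilde p(0,0)+\theta\delta+\big(G-Ct^2/U\big)_+ . \tag{16}
$$

The positive part is allowed because $\tilde p(T,\delta)\ge\tilde p(0,\delta)$ and Eq. (15) holds everywhere. We use two trial states.

1. If $dJ\le T/4$, occupy the sites independently with probability $\theta$. The energy is zero and the entropy per site exceeds $1/2$. Since $e(\theta)\ge-dJ$, we may take $G=T/4$.

2. If $d=1$ and $J\ge T$, start from the Jordan-Wigner Fermi sea with $k_F=\pi\theta$. Give occupation $1/2$ to all modes within $T/2J$ of $\pm k_F$. These modes fit in the band because $1/2<\pi/5$. The entropy per site is $T\ln2/(\pi J)$, and the energy per site rises by at most $T^2/(4\pi J)$. We may take $G=T^2/(8J)$.

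Let $\mathcal G(T)$ be the integral over the trap of the last term in Eq. (16), taken to be zero where no trial state is used. For small $T$, the first state gives

$$
\mathcal G(T)\ge\frac T5\,\Phi\!\left(\frac T{4d(m+1)}\right)\ge c\,T\,\Phi(T).
$$

For the one-dimensional parabolic profile, use the second state where $T\le J\le cT^{2/3}$. There $G-Ct^2/U\ge T^2/(16J)$. Since $\tau$ vanishes linearly at the edge, $\mathcal G(T)\ge cT^2\ln(1/T)$.

Finally, let $\mu_L$ be the chemical potential that gives $N$ atoms at temperature $T$. It stays bounded as $L\to\infty$. Indeed, convexity, Eq. (6) and Fock trial states show that the filling tends to its extreme values as $\mu\to\pm\infty$, uniformly in $L$. Since $\langle H-mU\hat N\rangle\ge-P(0,mU)$,

$$
TS=P(T,\mu_L)+\langle H-\mu_L\hat N\rangle\ge P(T,\mu_L)-P(0,mU)-(\mu_L-mU)N .
$$

Insert Eq. (7) and integrate Eq. (16) over the trap. The terms linear in $\mu_L-mU$ cancel, leaving

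$$
\liminf_{L\to\infty}S/L^d\ge\mathcal G(T)/T .
$$

This proves part (b) and completes the proof of the theorem.

The bounds on $\theta$ also show that integer fillings are not resonant at large $U$. The failure found in Ref. [2] at $N=L$ is thus a property of that choice of lattice size, and it can be avoided by changing $L$.

## VI. Conclusion

At resonant filling, off-diagonal confinement changes the power law that relates temperature to entropy. Equation (5) shows that a suitable hopping profile cools by an unbounded factor relative to any power-law potential, for every dimension and repulsion. For hard-core bosons, Eq. (4) gives the exact asymptotic law, including its amplitude.

At finite $U$ we have proved only an upper bound on $T_{odc}$. A matching lower bound would need a soft-core analogue of Eq. (9). The results are asymptotic and do not give the crossing temperature of a particular finite trap. Like Ref. [2], we compare equilibrium states of equal entropy. The time needed to approach this limit, with an edge whose hopping is of order $T_{odc}$, is not addressed here.

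## References

1. V. G. Rousseau *et al.*, Phys. Rev. Lett. **104**, 167201 (2010).
2. V. G. Rousseau, K. Hettiarachchilage, M. Jarrell, J. Moreno and D. E. Sheehy, *Using off-diagonal confinement as a cooling method*, arXiv:1008.5388.
3. J. D. Cone *et al.*, *Optimized confinement of fermions in two dimensions*, arXiv:1202.0857.
4. J.-S. Bernier *et al.*, arXiv:0902.0005; A. Mazurenko *et al.*, Nature **545**, 462 (2017).
5. M. P. Zaletel, A. M. Kaufman, D. M. Stamper-Kurn and N. Y. Yao, Phys. Rev. Lett. **126**, 103401 (2021).
6. B. Tóth, Lett. Math. Phys. **28**, 75 (1993); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, J. Math. Phys. **54**, 083301 (2013). For related recent work see *Geometric correlation inequalities for the quantum XY and dimer models*, arXiv:2612.37706.
7. I. Klich and L. Levitov, Phys. Rev. Lett. **102**, 100502 (2009); M. Kiefer-Emmanouilidis *et al.*, arXiv:2003.03112.
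8. C. Moura Alves and D. Jaksch, Phys. Rev. Lett. **93**, 110501 (2004); A. J. Daley, H. Pichler, J. Schachenmayer and P. Zoller, Phys. Rev. Lett. **109**, 020505 (2012).
9. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
10. A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).
11. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); T. Miyao, arXiv:1507.05355; C. Benassi, B. Lees and D. Ueltschi, arXiv:1510.03215.
12. R. P. Boas, *Entire Functions* (Academic Press, 1954).
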